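# Exact order parameter for link percolation on planar hyperbolic manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Planar hyperbolic manifolds grown by gluing polygons to links are among the few networks on which ordinary percolation can be discontinuous. Kryven, Ziff and Bianconi used an approximate renormalization group (RG) calculation to predict how the transition depends on the distribution $q_m$ of polygon sizes. Here we solve the problem rigorously for every $q_m$ with finite mean. The giant component appears with a jump if and only if $\langle m^2\rangle<\infty$, and it exists for some $p<1$ if and only if $\langle m\ln m\rangle<\infty$. Whenever it exists, one explicit integral gives its size near the threshold. For $q_m\sim Cm^{-\gamma}$ we prove the predicted discontinuous behavior for $\gamma>3$ and correct the predictions for $\gamma\le3$. The critical exponent is $(3-\gamma)/(\gamma-2)$ for $2<\gamma<3$. At $\gamma=3$ the order parameter vanishes as an inverse logarithm, not with an essential singularity. Essential singularities occur instead at $\gamma=2$.

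## I. INTRODUCTION

The geometry of a network can change the nature of its phase transitions. Percolation in the hyperbolic plane has two thresholds [1], and on the hyperbolic Farey graph Boettcher, Singh and Ziff [2] found that the giant component emerges discontinuously at the upper one. Singh and Boettcher [3] and Nogawa [4] related such jumps to the absence of a linear term in the expansion of the fractal exponent.

Kryven, Ziff and Bianconi [5] replaced the triangles of the Farey graph by polygons of random size. For power-law sizes they predicted five universality classes, including a hybrid transition for $3<\gamma<4$ and a continuous one for $\gamma\le3$. Their calculation replaces a product of matrices by the product of the leading eigenvalues, and the RG recursion by a differential equation. They checked it numerically for polygons of fixed size. The method was later applied to branching [6] and pseudo-fractal [7] cell complexes, and fluctuations of the giant component of the Farey graph have recently been simulated [8].

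Rigorous results on discontinuous percolation are available for long-range models, on the line [9] and on the hierarchical lattice [10]. In the latter case the kernel decides between a continuous transition, a discontinuous one and no transition.

In this work we determine the order parameter of the model of Ref. [5] with no approximation and no regularity assumption on $q_m$. We factor it into a positive continuous amplitude and the survival constant of a branching process on the dual tree. The duality was noted in Ref. [5], where no link between the dual tree and the order parameter was known. Our factorization supplies this link and gives necessary and sufficient conditions for each type of transition.

Section II defines the manifolds and Sec. III states the results. Section IV analyzes the percolation probability. Section V gives an exact recursion for the cluster of the initial nodes. Section VI derives the order parameter and its universality classes, and Sec. VII concludes.

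## II. DETERMINISTIC AND RANDOM HYPERBOLIC MANIFOLDS

Let $q_m$ be a distribution on $m\ge3$ with finite mean. We write $k=m-1$ and $\mu=\langle k\rangle\ge2$. The network $G_0$ is one link between the initial nodes $A$ and $B$. At iteration $n\ge1$ a polygon is glued to each link created at iteration $n-1$, with sizes drawn independently from $q_m$. The manifold is deterministic if $q_m$ is concentrated on one value, and $m=3$ gives the Farey graph.

The number $Z_n$ of links created at iteration $n$ is a Galton–Watson process with offspring $k$, so $Z_n\ge2^n$. These links form a path from $A$ to $B$ through all nodes. Hence $G_n$ has $N_n=Z_n+1$ nodes, with mean $\bar N_n=\mu^n+1$.

We use two decompositions:

- $G_{n+1}$ is the link $AB$ in parallel with a chain of $k$ independent copies of $G_n$.
- $G_n$ is $G_{n-M}$ with each of its $Z_{n-M}$ newest links replaced by an independent copy of $G_M$.

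## III. PERCOLATION IN HYPERBOLIC MANIFOLDS

Each link is kept with probability $p\in(0,1)$ and removed with probability $f=1-p$. Probabilities refer to both the manifold and the damage. Let $T_n$ be the probability that $A$ and $B$ are connected in $G_n$, and let $T=\lim T_n$. Let $R_n$ be the expected number of other nodes connected to both. As in Ref. [5], the order parameter is $P_\infty=\lim R_n/\bar N_n$.

Define
$$Q(T)=\langle T^k\rangle,\qquad H(T)=\Big\langle\sum_{i=0}^{k-1}T^i\Big\rangle,\qquad \ell(x)=1-\frac{H(1-x)}{\mu},\tag{1}$$
and
$$p_c=1-1/\mu,\qquad \Delta p=p-p_c,\qquad \epsilon=\mu\,\Delta p=1-f\mu .\tag{2}$$
The symbol $\sim$ means that the ratio of the two sides tends to one. We prove the following statements for every $q_m$.

**(i) Giant component.** The limit $P_\infty$ exists and equals the product (20). The fraction of nodes in the largest cluster converges in probability to $P_\infty$, and the fraction in the second largest converges to zero.

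**(ii) Nature of the transition.** For $p<p_c$ we have $P_\infty=0$. For $p\ge p_c$ there are three cases.

- If $\langle m^2\rangle<\infty$, then $P_\infty(p_c)>0$.
- If $\langle m^2\rangle=\infty$ and $\langle m\ln m\rangle<\infty$, then $P_\infty>0$ for $p>p_c$, and $P_\infty$ is continuous at $p_c$.
- If $\langle m\ln m\rangle=\infty$, then $P_\infty=0$ for all $p<1$, although $T=1$ for $p\ge p_c$.

**(iii) Critical behavior.** If $\langle m\ln m\rangle<\infty$, there is a constant $\Xi_c\in(0,\infty)$, defined in Sec. VI A, such that as $\epsilon\downarrow0$
$$P_\infty(p)\sim\frac{\Xi_c}{\epsilon}\exp\left[-\int_0^1\frac{\ell(x)}{\epsilon+\ell(x)}\,\frac{dx}{x}\right].\tag{3}$$
If $\ell$ is regularly varying at $0$ with positive index, as it is for every power law with $\gamma>2$, then
$$P_\infty(p_c+\Delta p)\sim\Xi_c\,\frac{1-T(p_c-\Delta p)}{\mu\,\Delta p}.\tag{4}$$

**(iv) Universality classes.** Table I holds, with the amplitudes given in Secs. VI C and VI D.

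| Tail of $q_m$ | Behavior as $\epsilon\downarrow0$ | Transition | Ref. [5] |
|---|---|---|---|
| $\gamma>4$ | $P_\infty-P_\infty(p_c)\propto\epsilon\ln(1/\epsilon)$ | Discontinuous | Same form |
| $\gamma=4$ | $P_\infty-P_\infty(p_c)\propto\epsilon\ln^2\epsilon$ | Discontinuous | Same form |
| $3<\gamma<4$ | $P_\infty-P_\infty(p_c)\propto\epsilon^{\gamma-3}$ | Hybrid | Same form |
| $\gamma=3$ | $P_\infty\propto1/\ln(1/\epsilon)$ | Continuous | $e^{-\delta/\Delta p}$ |
| $2<\gamma<3$ | $P_\infty\propto\epsilon^{(3-\gamma)/(\gamma-2)}$ | Continuous | Exponent depends on $\langle m\rangle$ |
| $\gamma=2$, $s>2$ | $-\ln P_\infty\propto\epsilon^{-1/(s-1)}$ | Infinite order | Not treated |
| $\gamma=2$, $1<s\le2$ | $P_\infty\equiv0$ | None | Not treated |

TABLE I. Universality classes for $q_m\sim Cm^{-\gamma}$. In the last two rows $q_m\sim Cm^{-2}(\ln m)^{-s}$.

## IV. PERCOLATION PROBABILITY

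### A. Auxiliary functions

Let $J$ be the random variable with $\Pr(J=i)=\Pr(k>i)/\mu$ for $i\ge0$. Then $H(T)=\mu\langle T^J\rangle$. Put $w=x\ell'$ and $r=\ell-w$. If $\mathrm{Bin}(J,x)$ denotes a binomial variable, then
$$\ell=\Pr[\mathrm{Bin}(J,x)\ge1],\qquad w=\Pr[\mathrm{Bin}(J,x)=1],\qquad r=\Pr[\mathrm{Bin}(J,x)\ge2].\tag{5}$$
Thus $\ell$ is increasing and concave, and $0<w\le\ell\le1-1/\mu$ on $(0,1)$. Also $r'(x)/x=-\ell''(x)$ is nonnegative and nonincreasing.

Differentiating $\mu x(1-\ell)=1-Q(1-x)$ gives $\mu w=H(1-x)-Q'(1-x)$. Differentiating once more, we obtain the pair of identities
$$\mu x^2\ell'(x)=\Pr[\mathrm{Bin}(k,x)\ge2],\qquad \mu x^2r'(x)=2\Pr[\mathrm{Bin}(k,x)\ge3].\tag{6}$$
Both right-hand sides are nondecreasing in $x$. Finally,
$$b:=\ell'(0)=\langle J\rangle=\frac{\langle k(k-1)\rangle}{2\mu},\qquad \int_0^1\ell(x)\frac{dx}{x}=\Big\langle\sum_{j=1}^J\frac1j\Big\rangle .\tag{7}$$
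The first quantity is finite exactly when $\langle m^2\rangle<\infty$, and the second exactly when $\langle m\ln m\rangle<\infty$.

### B. RG flow

The first decomposition of Sec. II gives the RG equation $T_{n+1}=p+fQ(T_n)$ with $T_0=p$ [5]. Set $x_n=1-T_n$, and write $\ell_n=\ell(x_n)$, and similarly for other functions. Then $x_0=f$ and
$$x_{n+1}=(1-\epsilon)(1-\ell_n)x_n=(1-v_n)x_n,\qquad v_n=\epsilon+(1-\epsilon)\ell_n .\tag{8}$$
The map $x\mapsto f[1-Q(1-x)]$ is increasing in $x$ and $f$, and $x_1<x_0$. Hence $x_n$ decreases with $n$ and with $p$. For $p\ge p_c$ its limit is $0$. For $p<p_c$ its limit $1-T$ is positive and solves $\ell(1-T)=|\epsilon|/(1+|\epsilon|)$.

For all $p$ we define
$$D_n=\frac{w_n}{1-\ell_n}=1-\frac{Q'(T_n)}{H(T_n)}\in(0,1).\tag{9}$$

In the rest of this section $p\ge p_c$, so that $v_n\downarrow\epsilon$. We have
$$v_n-v_{n+1}=(1-\epsilon)\int_{x_{n+1}}^{x_n}\ell'(y)\,dy .$$
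On this interval, concavity and Eq. (6) give $\ell'(x_n)\le\ell'(y)\le\ell'(x_n)x_n^2/y^2$. Integrating these bounds and using $(1-\epsilon)w_n=(1-v_n)D_n$, we obtain
$$(1-v_n)D_n\le1-\frac{v_{n+1}}{v_n}\le D_n .\tag{10}$$
This inequality replaces the continuous approximation of Ref. [5], and it holds for every $q_m$.

Since $1\le H\le\mu$ and $T_n\ge p_c$, we also have
$$D_n\le\mu\ell_n\le\mu v_n,\qquad 1-v_n\ge f,\qquad 1-D_n\ge c_0:=Q'(p_c)/\mu>0 .\tag{11}$$
The left inequality in Eq. (10) now gives $fv_nD_n\le v_n-v_{n+1}$. Summing over $n\ge N$ and using $v_N-\epsilon=f\mu\ell_N$,
$$\sum_{n\ge N}v_nD_n\le\mu\ell_N,\qquad \sum_{n\ge N}D_n^2\le\mu^2\ell_N .\tag{12}$$

### C. Survival constant of the dual tree

On the dual tree, the removed links form a branching process with offspring $\mathrm{Bin}(k,f)$ and mean $1-\epsilon$. The ratio $x_n/f$ is its probability of surviving $n$ generations. For $p>p_c$ define
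$$\Phi(p)=\lim_{n\to\infty}\frac{x_n}{(1-\epsilon)^n}=f\prod_{n\ge0}(1-\ell_n).\tag{13}$$
The steps $\tau_n=\ln(x_n/x_{n+1})$ lie between two positive constants, and $\ell$ is monotone. Therefore $\sum\ell_n$ converges exactly when $\int_0^1\ell\,dx/x$ does. By Eq. (7), $\Phi>0$ if and only if $\langle m\ln m\rangle<\infty$. This is the classical criterion of Heathcote, Seneta and Vere-Jones [11].

We assume this condition and show that, as $\epsilon\downarrow0$,
$$\ln\frac1\Phi=\int_0^1\frac{\ell(x)}{\epsilon+\ell(x)}\,\frac{dx}{x}+o(1).\tag{14}$$

Put $\delta=-\ln(1-\epsilon)$, $L=-\ln(1-\ell)$ and $\phi=L/(\delta+L)$. Then $\tau_n=\delta+L_n$ is decreasing, and $\ln(f/\Phi)=\sum L_n=\sum\phi_n\tau_n$. The last sum is an upper Riemann sum for the increasing function $\phi$. Hence, for every $N$,
$$0\le\ln\frac f\Phi-\int_0^f\phi\,\frac{dx}x\le\sum_{n\ge0}(\phi_n-\phi_{n+1})\tau_n\le\tau_0(1-\phi_N)+\tau_N .$$
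The right side tends to zero if we let first $\epsilon\downarrow0$ and then $N\to\infty$. Moreover $\int_f^1\phi\,dx/x=\ln(1/f)+o(1)$. Thus $\ln(1/\Phi)=\int_0^1\phi\,dx/x+o(1)$.

For $\epsilon\le1/2$ we have $0\le L/\ell-1\le\mu\ell$ and $0\le\delta/\epsilon-1\le2\epsilon$. It follows that
$$\left|\phi-\frac{\ell}{\epsilon+\ell}\right|=\frac{\epsilon\ell\,|L/\ell-\delta/\epsilon|}{(\delta+L)(\epsilon+\ell)}\le\frac{\mu\,\epsilon\,\ell}{\epsilon+\ell}.$$
Since $\epsilon\ell/(\epsilon+\ell)\le\ell$, dominated convergence gives
$$\epsilon\int_0^1\frac{\ell}{\epsilon+\ell}\,\frac{dx}x\to0 .\tag{15}$$
This proves Eq. (14).

Suppose next that $\ell$ is regularly varying with index $\theta>0$, that is, $\ell(yx)/\ell(x)\to y^\theta$ as $x\downarrow0$. Define $x_*$ by $\ell(x_*)=\epsilon$. The integral in Eq. (14) equals
$$\ln\frac1{x_*}+\int_0^{x_*}\frac{\ell}{\epsilon+\ell}\frac{dx}x-\int_{x_*}^1\frac{\epsilon}{\epsilon+\ell}\frac{dx}x .$$
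Substitute $x=yx_*$. By Potter's bounds [12], $\ell(yx_*)/\epsilon$ is at most a constant times $y^{\theta/2}$ for $y\le1$, and at least a positive constant times $y^{\theta/2}$ for $1\le y\le1/x_*$. By dominated convergence both integrals tend to $(\ln2)/\theta$, and they cancel. Comparing with the fixed point of Sec. IV B, we find
$$\Phi(p_c+\Delta p)\sim x_*\sim1-T(p_c-\Delta p).\tag{16}$$

## V. SIZE OF THE CLUSTER OF THE INITIAL NODES

Give weight $1/2$ to $A$ and $B$, and weight $1$ to every other node. The weight of a node is then the sum of its weights in the copies that contain it, in either decomposition of Sec. II. This choice removes the inhomogeneous term that is neglected in Ref. [5].

Let $U_n$ be the expected weight of the nodes connected to at least one initial node, and $V_n$ that of the nodes connected to both. Then $U_0=1$, $V_0=p$ and $V_n=R_n+T_n$. By symmetry, the cluster of $A$ has expected weight $(U_n+V_n)/2$.

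Consider $G_{n+1}$ without the link $AB$. A node of the $j$th copy is connected to $A$ exactly when it is connected within that copy to its left end and the preceding $j-1$ copies are crossed. These events are independent. The cluster of $A$ therefore has expected weight $H(T_n)(U_n+V_n)/2$. In the same way, the nodes connected to both $A$ and $B$ have expected weight $Q'(T_n)V_n$.

Restoring the link $AB$ does not change the set of nodes connected to at least one initial node. If the link is kept, all these nodes are connected to both. By inclusion–exclusion,
$$U_{n+1}=H(T_n)(U_n+V_n)-Q'(T_n)V_n,\qquad V_{n+1}=pU_{n+1}+fQ'(T_n)V_n .\tag{17}$$
The larger eigenvalue of this linear map is the eigenvalue $\lambda_n$ found from generating functions in Ref. [5], and in Ref. [2] for $m=3$.

Set $P_n=U_n/\mu^n$, $\rho_n=V_n/U_n$ and $\eta_n=1-\rho_n\in[0,1]$. Equation (17) becomes
$$\Lambda_n:=\frac{P_{n+1}}{P_n}=(1-\ell_n)(1+\rho_nD_n)=1-r_n-w_n\eta_n,\tag{18}$$
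$$\eta_{n+1}=f\left[1-\frac{(1-D_n)\rho_n}{1+\rho_nD_n}\right]=f\,\frac{\eta_n+2\rho_nD_n}{1+\rho_nD_n},\qquad\eta_0=f .\tag{19}$$
In particular $P_n$ decreases with $n$.

For $p<p_c$, Eq. (19) gives $\eta_n\ge fD_{n-1}$, and $w_n$ and $D_n$ have positive limits. Hence $P_n\to0$.

For $p\ge p_c$ we have $f\le1/2$, so $\eta_{n+1}\le\eta_n/2+D_n$ and $\eta_n\to0$.

In both cases $R_n/\bar N_n$ has the same limit as $P_n$, namely
$$P_\infty(p)=\prod_{n\ge0}(1-r_n-w_n\eta_n).\tag{20}$$
At $p=p_c$ this is an exact expression for the jump. Each $P_n$ is continuous and nondecreasing in $p$, so $P_\infty=\inf_nP_n$ is nondecreasing and right-continuous.

## VI. FRACTION OF NODES IN THE GIANT COMPONENT

### A. General framework

For $p\ge p_c$ define
$$\Xi_n(p)=P_n\,\frac{(1-\epsilon)^nv_n}{x_n}.\tag{21}$$
We show that $\Xi_n$ converges, uniformly up to the critical point. By Eqs. (8) and (18),
$$\frac{\Xi_{n+1}}{\Xi_n}=(1+\rho_nD_n)\frac{v_{n+1}}{v_n}.$$
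By Eq. (10), this ratio is at most $(1+D_n)(1-D_n+v_nD_n)\le1+2v_nD_n$. It is at least
$$(1+\rho_nD_n)(1-D_n)=1-\eta_nD_n-\rho_nD_n^2,$$
and this lower bound is itself at least $c_0$. Using $-\ln y\le(1-y)/y$, we get
$$\left|\ln\frac{\Xi_{n+1}}{\Xi_n}\right|\le2v_nD_n+\frac{\eta_nD_n+D_n^2}{c_0}.\tag{22}$$

Iterating $\eta_{n+1}\le\eta_n/2+D_n$ from $n=N$ gives
$$\eta_n\le2^{N-n}+\sum_{j=N}^{n-1}2^{j+1-n}D_j .$$
Together with $2D_jD_n\le D_j^2+D_n^2$ and Eqs. (11) and (12), this yields
$$\sum_{n\ge N}\eta_nD_n\le2\mu\ell_N+2\mu^2\ell_N .$$
All three terms in Eq. (22) are therefore summable. The limit $\Xi(p)=\lim\Xi_n(p)$ exists, and
$$\left|\ln\frac{\Xi(p)}{\Xi_N(p)}\right|\le K\,\ell\big(x_N(p_c)\big),\tag{23}$$
where $K$ depends only on $q_m$. The right side is independent of $p$ and tends to zero as $N\to\infty$. Each $\Xi_N$ is positive and continuous in $p$, so $\Xi$ is positive and continuous on $[p_c,1)$. We put $\Xi_c=\Xi(p_c)$.

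Now let $n\to\infty$ in Eq. (21). For $p>p_c$ we use Eq. (13) and $v_n\to\epsilon$. At $p=p_c$ we use $v_n/x_n=\ell_n/x_n\to b$. The result is
$$P_\infty(p)=\Xi(p)\,\frac{\Phi(p)}{\epsilon}\quad(p>p_c),\qquad P_\infty(p_c)=\frac{\Xi_c}{b},\tag{24}$$
with $1/\infty=0$.

Statement (ii) follows from Eq. (7), the criterion for $\Phi>0$ and the right-continuity of $P_\infty$. Statement (iii) follows from Eqs. (14) and (16).

Equations (3) and (15) also show that
$$\Delta p\,\ln P_\infty(p)\to0\quad\text{as }p\downarrow p_c$$
whenever a giant component exists. The behavior $e^{-\delta/\Delta p}$ with $\delta>0$, predicted in Ref. [5] for $\gamma=3$, is thus impossible for every $q_m$.

### B. Largest cluster

We now prove the rest of statement (i). Fix $M$ and use the second decomposition of Sec. II. Let $W$ be the set of nodes of $G_n$ connected to some node of $G_{n-M}$.

Given $Z_{n-M}$, the weight $|W|-1$ is a sum of $Z_{n-M}$ independent, identically distributed variables with mean $U_M$. Likewise $Z_n$ is such a sum with mean $\mu^M$. The law of large numbers gives $|W|/N_n\to P_M$ in probability.

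A cluster that is not contained in $W$ lies within a single copy of $G_M$. The sizes of the copies have finite mean, so the largest copy has $o(N_n)$ nodes in probability. Letting $M\to\infty$, we see that the two largest clusters together contain at most $[P_\infty+o(1)]N_n$ nodes. This settles the case $P_\infty=0$.

If $P_\infty>0$, statement (ii) shows that $p\ge p_c$ and $\langle m\ln m\rangle<\infty$. The Kesten–Stigum theorem [13] states that, under this moment condition, $Z_n/\mu^n$ has an almost sure limit that is positive on survival. Here survival is certain.

Let $W_0\subset W$ be the set of nodes connected to $A$ or $B$. The expected size of $W\setminus W_0$ is
$$\mu^{n-M}U_M-U_n\le\mu^n(P_M-P_\infty).$$
By Markov's inequality, $|W\setminus W_0|/N_n$ is small in probability when $M$ is large, uniformly in $n$. Hence $|W_0|/N_n\to P_\infty$ in probability. The set $W_0$ is a single cluster with probability $T_n\to1$. Together with the upper bound, this proves statement (i).

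### C. Case of convergent $\langle m^2\rangle$

#### 1. Slope of the order parameter

Here $P_\infty(p_c)>0$. We prove that, as $\epsilon\downarrow0$,
$$\frac{d\ln P_\infty}{d\epsilon}\sim I(\epsilon):=\int_0^1\frac{S(x)\,dx}{x(\epsilon+bx)^2},\qquad S(x)=r(x)+\frac{2b^2x^2}{\mu-1}.\tag{25}$$
Since $r\ge0$, the integral diverges at least logarithmically. The jump is therefore always followed by an infinite slope.

In this proof, limits are taken as $n\to\infty$ and $\epsilon\downarrow0$ jointly, and $\simeq$ means that the ratio tends to one in this limit. Because $x_n\le x_n(p_c)$, we have $x_n\to0$ and $\eta_n\to0$. Also $x_{n+1}\simeq x_n$ and $v_n\simeq\epsilon+bx_n$.

The expression averaged in $r'(x)=\langle J(J-1)x(1-x)^{J-2}\rangle$ is at most $J$. Hence $r'\le b$, and $r'(x)\to0$ as $x\to0$. It follows that $w=x\ell'$ and $D=w/(1-\ell)$ both have derivative tending to $b$, and $w_n\simeq D_n\simeq bx_n$.

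*Derivative of the flow.* Let a dot denote $f\,\partial/\partial f=-(1-\epsilon)\,\partial/\partial\epsilon$, and put $\zeta_n=\dot x_n/x_n$. Equation (8) gives $\zeta_0=1$ and $\zeta_{n+1}=1+(1-D_n)\zeta_n$. Thus $\zeta_n\le n+1$, $\zeta_n\to\infty$ and $\zeta_{n+1}\simeq\zeta_n$.

By Eqs. (10)–(12),
$$\prod_{i=j}^{n-1}(1-D_i)=\frac{v_n}{v_j}\,e^{O(\ell_j)} .$$
Any fixed number of values of $j$ contributes a bounded amount to the following sums, so
$$\zeta_n=\sum_{j=0}^n\prod_{i=j}^{n-1}(1-D_i)\simeq v_n\sum_{j=0}^n\frac1{v_j}.\tag{26}$$

*Derivative of $\eta_n$.* Suppose that a sequence $y_n$ satisfies
$$y_{n+1}=[1/\mu+o(1)]\,y_n+[1+o(1)]\,g_n,$$
where $g_n>0$, $g_{n+1}\simeq g_n$, and $y_n/g_n$ is bounded as $\epsilon\downarrow0$ for each fixed $n$. Dividing by $g_{n+1}$ gives a contracting recursion for $y_n/g_n$, and hence $y_n\simeq\mu g_n/(\mu-1)$.

Equation (19) has this form with $g_n=2bx_n/\mu$. Its derivative,
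$$\dot\eta_{n+1}=\eta_{n+1}+f\,\frac{(1-D_n)\dot\eta_n+\rho_n(1+\rho_n)\dot D_n}{(1+\rho_nD_n)^2},$$
has this form with $g_n=2bx_n\zeta_n/\mu$, because $\dot D_n\simeq bx_n\zeta_n$ and $\eta_{n+1}=O(x_n)$. Therefore
$$\eta_n\simeq\frac{2bx_n}{\mu-1},\qquad\dot\eta_n\simeq\frac{2bx_n\zeta_n}{\mu-1}.$$
Inserting these relations in the derivative of Eq. (18), we obtain
$$-\dot\Lambda_n=(r_n'+w_n'\eta_n)x_n\zeta_n+w_n\dot\eta_n\simeq x_n\zeta_nS'(x_n).\tag{27}$$

*Summation.* For small $\epsilon>0$ the terms (27) are $O[(n+1)(1-\epsilon)^n]$. The logarithm of Eq. (20) can thus be differentiated term by term.

In each of the sums below, a fixed number of initial terms contributes $O(1)$, which is negligible compared with $I(\epsilon)$. We may therefore replace the summands by $\simeq$-equivalent ones. Using $\Lambda_n\to1$, Eq. (26) and $x_nv_n=x_n-x_{n+1}$,
$$\frac{d\ln P_\infty}{d\epsilon}\sim\sum_nx_n\zeta_nS'(x_n)\sim\sum_j\frac1{v_j}\sum_{n\ge j}S'(x_n)(x_n-x_{n+1}).$$

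By Sec. IV A, $S'/x$ is nonincreasing and $x^2S'$ is nondecreasing. Consequently $S/x^2$ is nonincreasing and $S$ is increasing. Both $S'$ and $S$ therefore vary by a factor $1+o(1)$ on $[x_{n+1},x_n]$. The inner sum is $\simeq S(x_j)$, and
$$\sum_j\frac{S(x_j)}{v_j}=\sum_j\frac{S(x_j)}{x_jv_j^2}\,(x_j-x_{j+1})\sim I(\epsilon).$$
This proves Eq. (25). We now integrate it in each case, writing $\Delta P=P_\infty(p)/P_\infty(p_c)-1$.

#### 2. Case in which $\langle m^3\rangle$ converges

This case includes $\gamma>4$ and all deterministic manifolds. Equation (5) gives $r\sim\langle J(J-1)\rangle x^2/2$, where $\langle J(J-1)\rangle=\langle k(k-1)(k-2)\rangle/(3\mu)$. Hence
$$\Delta P\sim h\,\epsilon\ln\frac1\epsilon,\qquad h=\frac2{\mu-1}+\frac{\langle k(k-1)(k-2)\rangle}{6\mu b^2}.\tag{28}$$
For fixed $m$ this reduces to $h=2m/[3(m-2)]$. After substituting $\epsilon=(m-1)\Delta p$, it agrees with the coefficient found in Ref. [5].

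#### 3. Case in which $\gamma=4$

For a power law, $\Pr(J=i)\sim Ci^{1-\gamma}/[\mu(\gamma-1)]$. At $\gamma=4$ the terms with $i<1/x$ dominate in Eq. (5), and $r\sim(C/6\mu)\,x^2\ln(1/x)$. Therefore
$$\Delta P\sim\frac{C}{12\mu b^2}\,\epsilon\ln^2\epsilon .\tag{29}$$

#### 4. Case in which $\gamma\in(3,4)$

For $2<\gamma<4$, the average defining $r$ is asymptotically a Riemann sum in $u=ix$:
$$r\sim\frac{Cx^{\gamma-2}}{\mu(\gamma-1)}\int_0^\infty u^{1-\gamma}\big[1-(1+u)e^{-u}\big]du=r_\gamma x^{\gamma-2},\qquad r_\gamma=\frac{C\,\Gamma(4-\gamma)}{\mu(\gamma-1)(\gamma-2)}.\tag{30}$$
For $3<\gamma<4$, the substitution $x=\epsilon u/b$ then gives $I\sim r_\gamma b^{2-\gamma}\,\Gamma(\gamma-2)\Gamma(4-\gamma)\,\epsilon^{\gamma-4}$. The transition is hybrid, with
$$\Delta P\sim\frac{\pi\,r_\gamma\,b^{2-\gamma}}{\sin[\pi(\gamma-3)]}\;\epsilon^{\gamma-3}.\tag{31}$$

### D. Convergent $\langle m\rangle$, divergent $\langle m^2\rangle$

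#### 1. Case in which $\gamma=3$

Equation (5) gives $\ell\sim(C/2\mu)\,x\ln(1/x)$. This function is regularly varying with index one, and $x_*\sim2\mu\epsilon/[C\ln(1/\epsilon)]$. By Eqs. (16) and (24),
$$P_\infty\sim\frac{2\mu\,\Xi_c}{C\,\ln(1/\epsilon)} .\tag{32}$$
The order parameter vanishes more slowly than any power of $\Delta p$.

The disagreement with Ref. [5] comes from a cancellation. The leading part of $1-\Lambda_n$ is $r=\ell-x\ell'$, in which the terms $x\ln(1/x)$ cancel. By Eq. (30), only $Cx/(2\mu)$ remains. In the notation of Ref. [5] this means that $c_\gamma=2d_\gamma$, whereas $c_\gamma=d_\gamma$ is tabulated there.

#### 2. Case in which $\gamma\in(2,3)$

The Riemann sum for $\ell$ gives
$$\ell\sim a_\gamma x^{\gamma-2},\qquad a_\gamma=\frac{C\,\Gamma(3-\gamma)}{\mu(\gamma-1)(\gamma-2)} .$$
Thus $x_*\sim(\epsilon/a_\gamma)^{1/(\gamma-2)}$, and
$$P_\infty\sim\Xi_c\,a_\gamma^{-1/(\gamma-2)}\,\epsilon^{\hat\beta},\qquad\hat\beta=\frac{3-\gamma}{\gamma-2}.\tag{33}$$
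The exponent depends only on $\gamma$. It satisfies the scaling relation $\hat\beta=\beta-1$, where $\beta=1/(\gamma-2)$ is the exponent of $1-T$ below $p_c$ obtained in Ref. [5].

#### 3. Case in which $\gamma=2$

Let $q_m\sim Cm^{-2}(\ln m)^{-s}$ with $s>1$, so that the mean is finite. For $s\le2$ we have $\langle m\ln m\rangle=\infty$, and there is no giant component.

For $s>2$, put $\nu=1/(s-1)\in(0,1)$. The tail $\Pr(J>i)\sim(C\nu/\mu)(\ln i)^{-1/\nu}$ is slowly varying. For such tails, Karamata's theorem [12] gives $\ell(x)\sim\Pr(J>1/x)$.

In Eq. (3), substitute $\ln(1/x)=(C\nu/\mu\epsilon)^\nu u$. Since $\int_0^\infty du/(1+u^{1/\nu})=\pi\nu/\sin\pi\nu$, we obtain
$$\ln P_\infty\sim-\frac{\pi\nu}{\sin\pi\nu}\left(\frac{C\nu}{\mu\,\epsilon}\right)^{\nu}.\tag{34}$$
Every exponent $\nu\in(0,1)$ occurs. The choice $s=3$ gives the Berezinskii–Kosterlitz–Thouless value $\nu=1/2$. This completes the proof of statement (iv).

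## VII. CONCLUSIONS

We have determined the density of the giant component on planar hyperbolic manifolds for every polygon size distribution with finite mean. Up to a positive continuous amplitude, it equals the survival constant of the dual branching process divided by $p-p_c$.

Two moments decide the nature of the transition. A giant component exists exactly when $\langle m\ln m\rangle$ is finite, and it appears with a jump exactly when $\langle m^2\rangle$ is finite. In particular, certain connection of the initial nodes does not by itself imply a giant component. For power laws, the three discontinuous classes predicted in Ref. [5] are now proved, and the two continuous classes are replaced by Eqs. (32) and (33).

The proof uses the fact that every link belongs to at most two polygons. It would be interesting to find an analogue of Eq. (24) for the branching cell complexes of Ref. [6], whose RG map need not be concave.

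## References

[1] I. Benjamini and O. Schramm, J. Amer. Math. Soc. **14**, 487 (2001).

[2] S. Boettcher, V. Singh and R. M. Ziff, Nat. Commun. **3**, 787 (2012).

[3] V. Singh and S. Boettcher, *Scaling of clusters near discontinuous percolation transitions in hyperbolic networks*, arXiv:1403.6436.

[4] T. Nogawa, *Renormalization-group theory of the abnormal singularities at the critical-order transition in bond percolation on pointed hierarchical graphs*, arXiv:1710.04014.

[5] I. Kryven, R. M. Ziff and G. Bianconi, Phys. Rev. E **100**, 022306 (2019). Comparisons refer to the text of arXiv:1905.08875.

[6] G. Bianconi, I. Kryven and R. M. Ziff, *Percolation on branching simplicial and cell complexes and its relation to interdependent percolation*, arXiv:1908.09392.

[7] H. Sun, R. M. Ziff and G. Bianconi, *Renormalization group theory of percolation on pseudo-fractal simplicial and cell complexes*, arXiv:2005.02984.

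[8] T. Nogawa and T. Hasegawa, *Non-Gaussian limit distributions of giant-component sizes in inhomogeneous networks*, arXiv:2611.13683.

[9] M. Aizenman and C. M. Newman, Commun. Math. Phys. **107**, 611 (1986).

[10] J. Bäumler and T. Hutchcroft, *A discontinuous percolation phase transition on the hierarchical lattice*, arXiv:2512.12124.

[11] C. R. Heathcote, E. Seneta and D. Vere-Jones, Theory Probab. Appl. **12**, 297 (1967).

[12] N. H. Bingham, C. M. Goldie and J. L. Teugels, *Regular Variation* (Cambridge University Press, 1987), Theorem 1.5.6 and Corollary 8.1.7.

[13] H. Kesten and B. P. Stigum, Ann. Math. Statist. **37**, 1211 (1966).
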